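\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\Z{\mathbb Z}
\def\zL{\mathscr L}
\def\F{\mathcal F}
\def\GG{\mathcal G}
\def\cS{\mathcal S}
\def\OO{\mathcal O}
\def\fm{\mathfrak m}
\def\sm{\mathsf m}
\def\st{\mathsf t}
\def\sk{\mathsf k}

\title{Prime geodesics and twisted sums of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain cancellation beyond Weil's bound in the twisted sums of Kloosterman
sums that govern the prime geodesic theorem for the modular group. This gives a
power saving over the Luo--Sarnak bound for the spectral exponential sum in the
critical range. Together with the zero-free half-plane $\Re s>7/8$ for Dirichlet
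$L$-functions, it yields the prime geodesic theorem with error term
$O(x^{51/74+\e})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\mathrm{PSL}_2(\Z)$ and put
\[
\Psi_\Gamma(x)=\sum_{N(P)\le x}\log N(P_0),
\]
where $P$ runs over the hyperbolic conjugacy classes of $\Gamma$ and $P_0$ is
the primitive class underlying $P$. One would like to know for which $\vartheta$
\begin{equation}\label{pgt}
\Psi_\Gamma(x)=x+O(x^{\vartheta+\e}).
\end{equation}
The Selberg trace formula gives $\vartheta=3/4$, and the conjectured value is
$1/2$. The exponent was lowered to $35/48$ by Iwaniec \cite{Iw}, to $7/10$ by Luo
and Sarnak \cite{LS}, to $71/102$ by Cai \cite{Cai}, to $25/36$ by Soundararajan
and Young \cite{SY}, and to about $0.69359$ by Acosta Reche \cite{AR}. Acosta
Reche also observed that a zero-free half-plane $\Re s>\sigma_*$ for Dirichlet
$L$-functions gives $\vartheta=1/2+1/(7-2\sigma_*)$. The main theorem of the
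recent preprint \cite{OAI} states that no Dirichlet $L$-function vanishes in
$\Re s>7/8$, and this leads to $\vartheta=29/42=0.69047\ldots$.

\begin{thm}\label{main}
Let $5/6\le\sigma_*\le7/8$, and suppose that no quadratic Dirichlet $L$-function
vanishes in $\Re s>\sigma_*$. Then \eqref{pgt} holds with
$\vartheta=\frac12+\frac{7}{44-8\sigma_*}$. In particular, by
\cite[Theorem 1.1]{OAI},
\[
\Psi_\Gamma(x)=x+O(x^{51/74+\e}),\qquad 51/74=0.68918\ldots.
\]
\end{thm}

The gains in \cite{SY} and \cite{AR} come from information on the Zagier
$L$-series $\zL_{n^2-4}(s)$. The same is true of the conditional gains of
Balkanova, Frolenkov and Risager \cite{BFR}. The other ingredient of \cite{SY} and
\cite{AR} is the estimate of Luo and Sarnak \cite[(58)]{LS},
\begin{equation}\label{LSbound}
\sum_{0<t_j\le T}X^{it_j}\ll T^{5/4+\e}X^{1/8},
\end{equation}
where $1/4+t_j^2$ are the cuspidal Laplace eigenvalues of $\Gamma$. Petridis and
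Risager \cite{PR} conjecture the bound $T(TX)^\e$. Balkanova and Frolenkov
\cite{BF} used subconvexity to improve \eqref{LSbound} for $T>X^{5/18}$. Theorem
\ref{main} rests on an improvement that starts at $T=X^{1/4}$ and uses nothing
about quadratic $L$-functions.

\begin{thm}\label{spectral}
For $1\le T\le X^{9/34}$ we have
\[
\sum_{0<t_j\le T}X^{it_j}\ll T^{9/8}X^{5/32+\e}.
\]
\end{thm}

The proof of \eqref{LSbound} passes through a twisted sum of Kloosterman sums,
which is estimated term by term with Weil's bound. Iwaniec conjectured
square-root cancellation in this sum, and it is shown in \cite{BFR} that his
conjecture implies that of Petridis and Risager. We prove that there is some
cancellation. As usual $e(y)=e^{2\pi iy}$.

\begin{thm}\label{kloos}
Let $N,M,Q\ge1$ be real and put $T=MN/Q$. Suppose that
\[
M\le N^{1/4}\lambda^{7/4},\qquad T\le N^{1/2}\lambda
\]
for some $2\le\lambda\le N^{1/32}$. If $V$ is smooth and supported in
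$[1/2,2]^2$, then
\[
\Sigma:=\sum_{m,c}S(m^2,1;c)\,e\Big(\frac{mN}{c}\Big)V\Big(\frac mM,\frac cQ\Big)
\ll \frac{MQ}{T}\,N^{7/8+\e}\lambda^{9/8}.
\]
The implied constant depends only on $\e$ and on bounds for the derivatives of $V$.
\end{thm}

For the largest admissible $M$ and $T$, Weil's bound gives $\lambda^{11/8}$ in
place of $\lambda^{9/8}$.

Theorems \ref{spectral} and \ref{kloos}, and the first assertion of Theorem
\ref{main}, depend only on published results. The preprint \cite{OAI} is used
only to supply $\sigma_*=7/8$, and the slightly smaller value in \cite{Liu} could
be used instead. We do not reach the exponent $2/3$ that follows from the
Lindel\"of hypothesis. Our method gives nothing new for $T\le X^{1/4}$, so by
itself it cannot lead below $11/16$.

\begin{rem}
Sections \ref{sec:kloos} and \ref{sec:mean} contain the proof of Theorem
\ref{kloos}. In Section \ref{sec:kloos} we place $S(m^2,1;c)$ in the family
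$S(m^2,l;c)$, take the mean square over $l$, and apply Poisson summation to the
two moduli. This leaves a bilinear form over fractions with much smaller
denominators. In Section \ref{sec:mean} we find cancellation between neighbouring
fractions. On suitable small boxes their interaction is a convolution, and it can
therefore be controlled by a fourth moment attached to a single fraction. Theorem
\ref{spectral} is deduced in Section \ref{sec:spectral} by the method of
\cite{Iw,LS}, and Theorem \ref{main} in Section \ref{sec:pgt} by the method of
\cite{By,SY,AR}.

Enlarging a sum by positivity and then switching to a complementary modulus is in
the spirit of Duke, Friedlander and Iwaniec \cite{DFI}. Relating two fractions by
a unimodular matrix, and reducing to spacing problems, goes back to Bombieri and
Iwaniec \cite{BI}. The count in Lemma \ref{fourth} is an elementary relative of
that of Robert and Sargos \cite{RS}.
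\end{rem}

\section{Twisted sums of Kloosterman sums}\label{sec:kloos}

In this section we reduce Theorem \ref{kloos} to a mean value estimate,
Proposition \ref{meanvalue}. We may assume that $N$ is large.

A quantity is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$. Such terms
are omitted without comment. A smooth function is \emph{flat} if its derivatives
of each order $\ge 0$ are bounded uniformly in all parameters. A \emph{weight} is
a flat function supported in a fixed compact subset of $(0,\infty)^n$. We use the
following standard facts.

\begin{itemize}
\item[(a)] Let $w$ be a weight and $Y\ge1$. If some first partial derivative of a
real phase $f$ is $\gg Y$ in absolute value, and all higher derivatives are
$O(Y)$, then $\int w\,e(f)\ll_A Y^{-A}$.
\item[(b)] Let $w(y,p)$ be a weight in $y\in\mathbb R^n$, flat in $(y,p)$. Let
$f(y,p)$ be real and flat, with a unique, uniformly nondegenerate critical point
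$y(p)$, and with $|\nabla_yf|\gg|y-y(p)|$. Then
\[
\int w\,e(Yf)\,dy=Y^{-n/2}e\big(Yf(y(p),p)\big)w_1(p)+O_A(Y^{-A}),
\]
where $w_1$ is flat and vanishes unless $y(p)$ lies in the support of $w$. See
\cite[\S7.7]{Ho} for (a) and (b).
\item[(c)] A function that is flat near a fixed box has a Fourier expansion on
that box whose coefficients decay rapidly and uniformly.
\item[(d)] If the real numbers $y_i$ are $\Delta$-spaced, then
\[
\sum_i|D(y_i)|^2\le\frac1\Delta\int|D|^2+\int|DD'|,\qquad
\int_{-U}^{U}\Big|\sum_i\gamma_ie(y_iu)\Big|^2du\ll\Big(U+\frac1\Delta\Big)\sum_i|\gamma_i|^2 .
\]
These are Gallagher's lemma \cite[Ch.~1]{Mo} and the mean value theorem \cite{MV}.
\end{itemize}

\subsection{The range of the parameters}
Weil's bound gives $\Sigma\ll MQ^{3/2+\e}=(MQ/T)(MTN)^{1/2}Q^\e$. This suffices
if $MT\le N^{3/4}\lambda^{9/4}$. We may therefore write
\begin{equation}\label{range}
M=N^{1/4}\lambda^{\sm},\qquad T=N^{1/2}\lambda^{\st},\qquad
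\tfrac54\le\sm\le\tfrac74,\qquad \tfrac12\le\st\le1 .
\end{equation}
Put $\nu=M^2/T$. Since $\lambda\le N^{1/32}$, we have
\begin{equation}\label{sizes}
1\le\nu\le N^{3/32},\qquad T/M\ge N^{0.21},\qquad Q/T\ge N^{0.22},\qquad M^3T^2\le N^2 .
\end{equation}
Define
\[
L=MN^{7/4}\lambda^{9/4}T^{-2},\qquad K_0=Q^2/L=MN^{1/4}\lambda^{-9/4}.
\]
We have to show that $|\Sigma|^2\ll N^\e LMQ^2$.

\subsection{Pairs of fractions}
All fractions are reduced and have positive denominator. For $(z,k)=1$ let
$\Lambda_{k,z}$ be the lattice of $(c,c')\in\Z^2$ with $c'\equiv zc\pmod k$.

\begin{lem}\label{pairs}
Fix $k\ge1$. Consider the pairs of fractions with $d/c-d'/c'=k/(cc')$, up to
simultaneous translation by integers. They are in bijection with the triples
$(z,c,c')$ such that $z\in(\Z/k\Z)^\times$ and $(c,c')$ is a primitive vector of
$\Lambda_{k,z}$ with positive entries. Under this bijection
\begin{equation}\label{recip}
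\frac{m^2\overline d}{c}-\frac{m'^2\overline{d'}}{c'}\equiv
\frac1k\Big(\frac{m^2c'}{c}+\frac{m'^2c}{c'}\Big)-\frac{m^2z+m'^2\overline z}{k}\pmod1 .
\end{equation}
\end{lem}

\begin{proof}
Choose $\gamma,\gamma'\in\mathrm{SL}_2(\Z)$ with bottom rows $(c,d)$, $(c',d')$,
and let $a,a'$ be their upper left entries. Then
\[
\gamma'\gamma^{-1}=\begin{pmatrix}z'&*\\k&z\end{pmatrix},\qquad zz'\equiv1\pmod k,
\]
and $z\bmod k$ depends only on the pair. We have $c'=ka+zc$ and $c=z'c'-ka'$.
These relations give \eqref{recip}. The first also shows that $(c,c')$ is
primitive in $\Lambda_{k,z}$, since $(a,c)=1$.

Conversely, take a triple, fix a representative $z$, and put $a=(c'-zc)/k$. There
is a matrix $\gamma\in\mathrm{SL}_2(\Z)$ with first column $(a,c)$, unique up to
a translation on the right. There is a matrix $\gamma_0\in\mathrm{SL}_2(\Z)$ with
bottom row $(k,z)$, unique up to a translation on the left. The bottom rows of
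$\gamma$ and $\gamma_0\gamma$ give the inverse map.
\end{proof}

Put $F(m,c)=e(mN/c)V(m/M,c/Q)$. Fix a real, even, smooth function $\phi$
supported in $[-1/8,1/8]$, with $\widehat\phi\ge0$ and $\widehat\phi(0)>0$.
Keeping only the term $f=l=1$ below, we see that
\[
|\Sigma|^2\ll\cS:=\sum_{f\ge1}f^2\sum_{l\in\Z}\widehat\phi\Big(\frac{lf^2}{L}\Big)
\Big|\sum_{m,c}S(m^2,l;c)F(m,fc)\Big|^2 .
\]
Open the square and the Kloosterman sums, and apply Poisson summation in $l$.
This gives
\[
\cS=L\sum_{f\ge1}\sum_{(d/c,\,d'/c')}\sum_{m,m'}\phi\Big(\frac{Lk}{fc\cdot fc'}\Big)
F(m,fc)\overline{F(m',fc')}\,e\Big(\frac{m^2\overline d}{c}-\frac{m'^2\overline{d'}}{c'}\Big),
\]
where $k=dc'-d'c$ and the pairs are taken up to simultaneous translation.

For $k=0$ we extend the sum over $\overline d$ to all residues by positivity. By
the divisor bound these terms contribute
\[
\ll L\sum_{f\le2Q}\ \sum_{c\le2Q/f}c\cdot\#\{m,m'\le2M:\ c\mid m^2-m'^2\}\ll N^\e LMQ^2 .
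\]

The terms with $k<0$ are conjugate to those with $k>0$. For $k>0$ we use Lemma
\ref{pairs}. The right side of \eqref{recip} is unchanged when $(c,c')$ is
multiplied by $f$, so the sum over $f$ removes the condition of primitivity.
Insert a smooth dyadic partition of unity $w(k/K)$, with $w$ supported in
$[1/2,2]$. Only $K\le K_0$ occurs. By Poisson summation over $\Lambda_{k,z}$, the
corresponding part of $\cS$ is
\begin{equation}\label{SK}
\cS(K)=L\sum_k\frac{w(k/K)}{k}\sum_{z\in(\Z/k\Z)^\times}\ \sum_{(j',j)\in\Lambda_{k,z}}\ \sum_{m,m'}
e\Big(-\frac{m^2z+m'^2\overline z}{k}\Big)I,
\end{equation}
where
\begin{align*}
I&=\iint\phi\Big(\frac{Lk}{cc'}\Big)V\Big(\frac mM,\frac cQ\Big)
\overline V\Big(\frac{m'}M,\frac{c'}Q\Big)e(\Theta)\,dc\,dc',\\
\Theta&=\Big(\frac{mN}{c}+\frac{jc}{k}\Big)-\Big(\frac{m'N}{c'}+\frac{j'c'}{k}\Big)
+\frac1k\Big(\frac{m^2c'}{c}+\frac{m'^2c}{c'}\Big).
\end{align*}
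It remains to prove that
\begin{equation}\label{goal}
\cS(K)\ll N^\e LMQ^2\qquad(K\le K_0).
\end{equation}

\subsection{The dual sum}
Put
\[
R=M^2/K,\qquad J=KT/Q .
\]
In the variables $c/Q$ and $c'/Q$, the terms of $\Theta$ containing $N$ have size
$T$. The linear terms have sizes $T|j|/J$ and $T|j'|/J$, and the last term has
size $R$.

Suppose first that $K\le N^{1/5}$. By \eqref{sizes} we have
$Q/K\gg N^{0.02}(T+R)$, so by (a) only $j=j'=0$ matters. Substitute $c'=yc$. The
last term of $\Theta$ is then independent of $c$, and integration by parts in $c$
gives
\[
I\ll Q^2\int_{y\asymp1}\Big(1+\frac{T|m-m'/y|}{M}\Big)^{-2}dy\ll\frac{Q^2}{T}.
\]
Hence $\cS(K)\ll LKM^2Q^2/T\ll LMQ^2$.

From now on let $K>N^{1/5}$, so that $R/T=\nu/K\le N^{-1/10}$. By (a), only
positive $j,j'\asymp J$ matter. Without its last term, $\Theta$ has the unique
nondegenerate critical point $c=\sqrt{mNk/j}$, $c'=\sqrt{m'Nk/j'}$. By (b),
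\[
I=Q^2T^{-1}e(\Theta_0)\,W_0(m/M,m'/M,j/J,j'/J,k/K)
\]
with $W_0$ flat. The critical value of $\Theta/T$ depends smoothly on the small
parameter $R/T$. Taylor's formula therefore gives
\[
\Theta_0=2\sqrt{N/k}\,\big(\sqrt{mj}-\sqrt{m'j'}\big)
+\frac{\sqrt{mm'}}{k}\Big(m\sqrt{j/j'}+m'\sqrt{j'/j}\Big)+\frac{R^2}{T}\Theta_1,
\]
where $\Theta_1$ is a flat function of the same five variables.

Write $(j',j)=g\cdot(b,b')$, with $g\ge1$ and $(b,b')$ primitive in
$\Lambda_{k,z}$. Put $B=J/g$, and let $\F$ be the set of all fractions with
denominator in $[B/C,CB]$, for a large constant $C$. We may assume $B\gg1$, as
otherwise $\F$ is empty. By Lemma \ref{pairs}, $(k,z,b,b')$ corresponds to a pair
$x=d/b$, $x'=d'/b'$ in $\F$, with $x'\in[0,1)$ and $x-x'=k/(bb')$. We introduce
the variables
\begin{equation}\label{vars}
r=\sqrt{\frac{mB}{Mb}},\qquad r'=\sqrt{\frac{m'B}{Mb'}},\qquad\sigma=\frac{B^2}{K}(x-x').
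\end{equation}
They are all $\asymp1$. Note that
\begin{equation}\label{spacing}
\text{the points }B^2x/K,\ x\in\F,\text{ are }\gg1/K\text{ apart.}
\end{equation}

For each $g$ there are thus $O(KB^2)$ pairs $(x,x')$, and trivially
$\cS(K)\ll LK^2TM^2$. This proves \eqref{goal} if $K^2\le Q^2/(TM)$. In the
remaining case $R^2\le M^3T^3/N^2\le T$ by \eqref{sizes}, so we can absorb
$e(R^2\Theta_1/T)$ into $W_0$.

Now apply \eqref{recip} to the pair $(x,x')$. The total phase in \eqref{SK}
becomes
\[
\frac{m^2\overline d}{b}-\frac{m'^2\overline{d'}}{b'}+\Phi(r,r',\sigma),
\]
where
\begin{equation}\label{Phi}
\Phi(r,r',\sigma)=\frac{2T(r-r')}{\sqrt\sigma}+\frac R\sigma\big(r^3r'+rr'^3-r^4-r'^4\big).
\end{equation}
The amplitude, including the factor $w(k/K)K/k$, is a weight in
$(r,r',\sigma,b/B,b'/B)$. We separate the last two variables by (c).

Given a weight $W$ and coefficients $|\beta_b|\le1$, define for $x=d/b\in\F$
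\[
\GG_x(r',\sigma)=\beta_b\sum_me\Big(\frac{m^2\overline d}{b}+\Phi(r,r',\sigma)\Big)W(r,r',\sigma),
\qquad
\GG(r';x')=\sum_{x\in\F}\GG_x(r',\sigma).
\]
Here $r$ and $\sigma$ are given by \eqref{vars}, and $r'$ is a real variable. We
have shown that
\begin{equation}\label{SO}
\cS(K)\ll\frac{LQ^2}{KT}\sum_{g\ll J}\sup\OO_g,\qquad
\OO_g=\sum_{x'\in\F\cap[0,1)}\ \sum_{m'}\Big|\GG\Big(\sqrt{\frac{m'B}{Mb'}};x'\Big)\Big|,
\end{equation}
where the supremum is over $\beta$ and over a bounded family of weights $W$.

\begin{prop}\label{meanvalue}
Assume \eqref{range}, $N^{1/5}<K\le K_0$ and $R^2\le T$. Put
\[
G=\max\big(1,\ K^3T^6M^{-2}N^{-4}\big).
\]
Then
\[
\sum_{x'\in\F\cap[0,1)}\int|\GG(r';x')|^2dr'\ll N^\e g^{1/2}B^2KM\,\frac\nu G .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{kloos}]
The sum $\OO_g$ has $O(B^2M)$ terms. For fixed $x'$ the values of $r'$ in it are
$\gg1/M\ge1/T$ apart. Moreover $T^{-1}\partial_{r'}\GG$ has the same form as
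$\GG$, with another weight. Cauchy's inequality, (d) and Proposition
\ref{meanvalue} give
\[
\OO_g^2\ll N^\e B^2M\cdot T\cdot g^{1/2}B^2KM\nu/G=N^\e g^{1/2}B^4M^4K/G .
\]
Insert this in \eqref{SO} and recall that $B=KT/(gQ)$. We obtain
\[
\cS(K)\ll N^\e LTM^2K^{3/2}G^{-1/2}\le N^\e LM^3N^2T^{-2}=N^\e LMQ^2,
\]
which is \eqref{goal}.
\end{proof}

\section{A mean value over fractions}\label{sec:mean}

We now prove Proposition \ref{meanvalue}. Write $K=K_0\lambda^{-\sk}$ with
$\sk\ge0$. Then
\begin{equation}\label{exps}
\begin{gathered}
\nu=\lambda^{2\sm-\st},\qquad R=\lambda^{\sm+9/4+\sk},\qquad J=N^{1/4}\lambda^{2\st-9/4-\sk},\\
G=\max\big(1,\lambda^{\sm+6\st-27/4-3\sk}\big).
\end{gathered}
\end{equation}
In particular $R\ge1$ and $G^2\le\nu$. We shall often use the identity
$KR=\nu T$.

For $x_1,x_2\in\F$ put $\Delta=B^2(x_1-x_2)/K$ and
\[
P(x_1,x_2)=\sum_{x'\in\F}\int\GG_{x_1}(r',\sigma_1)\overline{\GG_{x_2}(r',\sigma_2)}\,dr',
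\qquad\sigma_i=\frac{B^2}{K}(x_i-x').
\]

\begin{lem}\label{close}
We have
\[
\sum_{x'\in\F\cap[0,1)}\int|\GG(r';x')|^2dr'\ll N^\e\,\frac\nu G
\sum_{\substack{x_1\in\F\cap[0,1),\ x_2\in\F\\|\Delta|\le G/K}}|P(x_1,x_2)| .
\]
\end{lem}

\begin{proof}
Fix $x'$. The $r'$-derivative of $\Phi(r_1,r',\sigma_1)-\Phi(r_2,r',\sigma_2)$ is
$2T(\sigma_2^{-1/2}-\sigma_1^{-1/2})+O(R)$, and the higher derivatives are
$O(R)$. By (a), the inner product $\langle\GG_{x_1},\GG_{x_2}\rangle$ in
$L^2(dr')$ is negligible unless $|\Delta|\le N^\e R/T=N^\e\nu/K$.

Cut the real line into intervals of length $G/K$, and group the fractions $x$
according to the interval containing $B^2x/K$. Each group interacts with
$O(N^\e\nu/G)$ groups. Hence $\|\GG\|^2$ is at most $O(N^\e\nu/G)$ times the sum
of the squared norms of the groups. Averaging over all translates of the
partition gives
\[
\|\GG(\cdot\,;x')\|^2\ll N^\e\,\frac\nu G\sum_{x_1,x_2}
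\max\Big(0,1-\frac{K|\Delta|}{G}\Big)\langle\GG_{x_1},\GG_{x_2}\rangle .
\]
Now sum over $x'\in\F\cap[0,1)$. The summand is invariant under simultaneous
integer translations of $x_1,x_2,x'$, so we may restrict $x_1$ to $[0,1)$ instead
of $x'$.
\end{proof}

\begin{lem}\label{diag}
For all $x_1,x_2\in\F$ we have $P(x_1,x_2)\ll N^\e KM$.
\end{lem}

\begin{proof}
By Cauchy's inequality we may take $x_1=x_2=d/b$. The $r'$-derivative of
$\Phi(r_1,r',\sigma)-\Phi(r_2,r',\sigma)$ equals
\[
R\sigma^{-1}(r_1-r_2)(3r'^2+r_1^2+r_1r_2+r_2^2).
\]
So only $|r_1-r_2|\le N^\e/R$ matters. At the cost of a factor $N^\e$ we may cut
the range of $r$ into intervals $[\rho,\rho+1/R)$ and add their contributions.

Fix $r'$ and one such interval, and suppose that it contains $n$ values of $r$.
Put
\[
D(\sigma)=\sum_{m:\ \rho\le r<\rho+1/R}W(r,r',\sigma)\,
e\Big(\frac{m^2\overline d}{b}+\Phi(r,r',\sigma)-\Phi(\rho,r',\sigma)\Big).
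\]
The difference of two distinct phases here has $\sigma$-derivative of size
$T|r_1-r_2|\gg T/M\ge N^{0.21}$. Thus $\int|D|^2\ll n$ by (a). All
$\sigma$-derivatives of each phase are $O(T/R)$, and $T/R\le K$. The same
argument therefore gives $\int|D'|^2\ll K^2n$. By \eqref{spacing} and (d) we get
$\sum_{x'}|D(\sigma)|^2\ll Kn$. The numbers $n$ add up to $O(M)$.
\end{proof}

These two lemmas prove Proposition \ref{meanvalue} when $G$ is bounded. From now
on $G$ exceeds a large constant. Then \eqref{range} and \eqref{exps} force
$\sk<1/3$ and $\st>5/6$. We claim that
\begin{equation}\label{ineq1}
G^2\le\nu,\qquad G\nu\le R,\qquad G^8R\le\nu^5,\qquad G^5\nu\le R^2 .
\end{equation}
Indeed, the exponents of $\lambda$ in the four quotients are at most
\[
13\st-\tfrac{27}2,\qquad2\sm+5\st-9,\qquad53\st-\sm-\tfrac{207}4,\qquad5\sm+29\st-\tfrac{153}4,
\]
and none of these is positive. In the same way $R\le\lambda^{13/3}$,
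$\nu R\le\lambda^7$ and $MR^{-2/3}\le N^{1/4}\lambda^{-11/12}\le J$. Since
$\lambda^8\le N^{1/4}$, it follows that
\begin{equation}\label{ineq2}
R^2\le TN^{-1/5},\qquad\nu R\le MN^{-1/32},\qquad\nu R\le J,\qquad MR^{-2/3}\le J .
\end{equation}

We say that a pair $x_1\ne x_2$ has \emph{type} $\eta$, where $\eta$ is a power
of $2$, if $\eta\le T|\Delta|/R<2\eta$. By \eqref{spacing}, the types occurring
in Lemma \ref{close} satisfy
\[
1/\nu\ll\eta\le G/\nu\le1/G,
\]
and each fraction belongs to $O(\nu\eta)$ pairs of type $\eta$. Fix such an
$\eta$ and put
\[
\delta=c_0\min\big(\eta,(\eta/R)^{1/3}\big),
\]
where $c_0>0$ is a small constant. By \eqref{ineq1} and \eqref{ineq2},
\begin{equation}\label{delta}
\frac{R\delta^3}{\eta}\le1,\qquad R\eta\delta^2\le(R\eta^5)^{1/3}\le1,\qquad
M\delta^2\le J,\qquad\delta^{-2}\ll\nu R .
\end{equation}

\subsection{A fourth moment}
Let $\sigma_0\in R^{-1}\Z$, $\rho\in\delta\Z$ and $\tau\in(\delta/\eta)\Z$ range
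over a sufficiently large fixed compact subset of $(0,\infty)$. Put
\[
R_0=R/\sigma_0,\qquad\xi_0=2T\sigma_0^{-1/2},\qquad
\kappa(\rho,\tau)=3R_0\rho(\tau-\rho^2/\tau).
\]
For $x=d/b\in\F$ and a large constant $C_1$ define
\begin{align*}
A_x(\xi;\sigma_0,\rho,\tau)&=\sum_{m:\ \rho\le r<\rho+\delta}
e\Big(\frac{m^2\overline d}{b}-R_0r^4+\tfrac12\kappa(\rho,\tau)(r-\rho)^2+\xi r\Big),\\
\fm(x)&=\sum_{\sigma_0,\rho,\tau}\ \int_{|\xi-\xi_0|\le C_1T/R}|A_x(\xi;\sigma_0,\rho,\tau)|^4\,d\xi .
\end{align*}
The function $\fm$ has period $1$.

\begin{lem}\label{fourth}
We have $\displaystyle\sum_{x\in\F\cap[0,1)}\fm(x)\ll N^\e gB^2TM^2\eta$.
\end{lem}

\begin{proof}
There are $O(R\eta/\delta^2)$ triples $(\sigma_0,\rho,\tau)$. It suffices to show
that each contributes $O\big(N^\e gB^2(T/R)(M\delta)^2\big)$.

Extend the sum over $\overline d$ to all residues modulo $b$. Majorize the range
of $\xi$ by a nonnegative function of integral $O(T/R)$ whose Fourier transform
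is supported in $[-R/T,R/T]$. The contribution is then $O(\mathcal NBT/R)$, where
$\mathcal N$ counts the tuples $(b,m_1,\dots,m_4)$ with
\[
b\mid h:=m_1^2+m_2^2-m_3^2-m_4^2,\qquad
\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}\ll M^{1/2}R/T .
\]
Here $b\asymp B$, and the $m_i\asymp M$ lie in an interval of length $O(M\delta)$
that depends on $b$. Note that $M\delta\gg1$. Since $gB=J$, we need
$\mathcal N\ll N^\e J(M\delta)^2$.

If $h=0$, then $m_1,m_2$ determine $m_3,m_4$ up to $O(N^\e)$ choices. This gives
$O(N^\e B(M\delta)^2)$ tuples.

If $h\ne0$, there are $O(N^\e)$ choices of $b$ for each quadruple. Write
$m_3=m_1+p$ and $m_4=m_1+q$, with $p,q\ll M\delta$. Put $\e_0=MR/T=\nu R/M$, so
that $\e_0\le N^{-1/32}$. The condition on the square roots gives
\[
m_2=m_1+p+q+\psi(m_1)+O(\e_0),\qquad
\psi(y)=\frac{2pq}{(\sqrt{y+p}+\sqrt y)(\sqrt{y+q}+\sqrt y)} .
\]
If $pq=0$, this forces $h=0$. Otherwise $m_2$ is determined by $m_1,p,q$, and
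$\psi(m_1)$ lies within $O(\e_0)$ of an integer. The function $\psi$ is monotonic
with $|\psi'|\asymp|pq|/M^2$. Hence the number of quadruples is
\begin{align*}
&\ll\sum_{0<|p|,|q|\ll M\delta}\Big(1+\frac{|pq|}{M}\Big)\Big(1+\frac{\e_0M^2}{|pq|}\Big)\\
&\ll N^\e(M\delta)^2\big(1+M\delta^2+\nu R+\delta^{-2}\big).
\end{align*}
The last bracket is $O(J)$ by \eqref{ineq2} and \eqref{delta}.
\end{proof}

\subsection{Cancellation between neighbouring fractions}

\begin{lem}\label{offdiag}
Suppose that $R\delta\ge N^\e$. For every pair of type $\eta$ we have
\[
P(x_1,x_2)\ll\Big(\frac{K(\eta+\nu/R)}{R\eta\delta}\Big)^{1/2}\big(\fm(x_1)\fm(x_2)\big)^{1/4}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the integral over $r'$.}
Split the sum over $x'$ into the sets $\F(\sigma_0)$ on which
$\sigma_1=\sigma_0+v/R$ with $0\le v<1$. The total number of $x'$ that occur is
$O(K)$. Put
\[
\xi_{x'}=2T\sigma_1^{-1/2},\qquad a=2T\big((\sigma_0-\Delta)^{-1/2}-\sigma_0^{-1/2}\big).
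\]
Then $|a|\asymp R\eta$ and $\xi_{x'}=\xi_0+O(T/R)$. By \eqref{spacing} the
$\xi_{x'}$ are $\gg T/K=R/\nu$ apart.

Let $r_1,r_2$ be the variables \eqref{vars} attached to $x_1,x_2$, and put
$u=r_1-r_2$ and $s=(r_1+r_2)/2$. Since $\Delta\ll R/T\le1/R$, the difference
$\Phi(r_1,r',\sigma_1)-\Phi(r_2,r',\sigma_2)$ equals
\[
\xi_{x'}u-R_0(r_1^4-r_2^4)-ar_2+\Big[ar'+R_0u\big(r'^3+(3s^2+u^2/4)r'\big)\Big]
\]
plus a flat function of $(r_1,r_2,r',v)$. We absorb the flat function into the
amplitude.

Recall that $R\eta\ge N^\e$. By (a), the integral over $r'$ is negligible unless
$|u|\asymp\eta$, $au<0$, and the critical point $\tau(s,u)$ of the bracket lies
in a fixed compact subset of $(0,\infty)$. This point is given by
\begin{equation}\label{tau}
\tau(s,u)^2=-\frac{a}{3R_0u}-s^2-\frac{u^2}{12}.
\end{equation}
The second derivative of the bracket has size $R\eta$. By (b), the integral
equals
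\[
(R\eta)^{-1/2}e\big(\Omega(s,u)\big)\,w_1(s,u/\eta,v),
\]
where $w_1$ is flat and $\Omega$ is the critical value of the bracket. The
function $\Omega/(R\eta)$ is flat in $(s,u/\eta)$, so
\begin{equation}\label{Omega}
\partial_s^i\partial_u^j\Omega\ll_{i,j}R\eta^{1-j}.
\end{equation}
We have $\Omega_s=6R_0us\,\tau(s,u)$. Differentiating this with the help of
\eqref{tau} gives
\begin{equation}\label{mixed}
\Omega_{su}=\kappa\big(s,\tau(s,u)\big)+O(R\eta^2).
\end{equation}

\emph{Step 2: decomposition into boxes.}
Split the range of $(r_1,r_2)$ into boxes $r_i=\rho_i+y_i$, with
$\rho_i\in\delta\Z$ and $0\le y_i<\delta$. We keep only the boxes that meet the
support of $w_1$. As $c_0$ is small, \eqref{tau}--\eqref{mixed} hold on a fixed
dilate of each such box. Let $s_0,u_0$ be the values of $s,u$ at
$(\rho_1,\rho_2)$, and let $\tau_0$ be a point of $(\delta/\eta)\Z$ nearest to
$\tau(s_0,u_0)$.

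By \eqref{Omega},
\[
\Omega(s,u)=\Omega(s_0,u)+\Omega_s(s_0,u_0)(s-s_0)+\Omega_{su}(s_0,u_0)(s-s_0)(u-u_0)+E .
\]
Here $E$ and all its derivatives with respect to $y_1/\delta$ and $y_2/\delta$
are $O(R\eta\delta^2+R\delta^3/\eta)$, which is $O(1)$ by \eqref{delta}. Next,
\[
(s-s_0)(u-u_0)=\tfrac12(y_1^2-y_2^2).
\]
By \eqref{mixed} and \eqref{delta} we have, for $i=1,2$,
\[
\Omega_{su}(s_0,u_0)-\kappa(\rho_i,\tau_0)\ll R\eta+R\delta/\eta\ll\delta^{-2}.
\]
Thus, up to a flat function of $(y_1/\delta,y_2/\delta)$, the phase $\Omega(s,u)$
equals
\begin{equation}\label{resonance}
\Omega(s_0,u)+\tfrac12\Omega_s(s_0,u_0)(y_1+y_2)
+\tfrac12\kappa(\rho_1,\tau_0)y_1^2-\tfrac12\kappa(\rho_2,\tau_0)y_2^2 .
\end{equation}

We absorb the flat function into $w_1$ and expand the result by (c) in the
variables $(y_1/\delta,y_2/\delta,v)$. The coefficients decay rapidly, uniformly
in $\sigma_0$ and in the box. We shall take absolute values on each box, so it is
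enough to treat one fixed Fourier mode, of size $O(N^\e)$.

We also note that
\begin{equation}\label{mult}
\text{for fixed $\sigma_0$ and $i$, the map $(\rho_1,\rho_2)\mapsto(\rho_i,\tau_0)$ is $O(1)$-to-one.}
\end{equation}
Indeed $\eta\le1/G$ is small. So by \eqref{tau} the derivative of $\tau^2$ with
respect to either $r_1$ or $r_2$ has constant sign and size $\asymp1/\eta$.

\emph{Step 3: each box is a convolution.}
Put
\[
H(u)=\sum_{x'\in\F(\sigma_0)}\gamma_{x'}e(\xi_{x'}u),\qquad
H_1(u)=H(u)\,e\big(\Omega(s_0,u)\big)\,\chi\Big(\frac{u-u_0}{\delta}\Big).
\]
The numbers $\gamma_{x'}$ come from the Fourier mode in $v$. They have modulus
$1$ and do not depend on the box. The function $\chi$ is smooth, supported in
$[-2,2]$, and equal to $1$ on $[-1,1]$.

Write $H_1(r_1-r_2)=\int\widehat{H_1}(\xi)e(\xi r_1-\xi r_2)\,d\xi$. By
\eqref{resonance}, the contribution of $\F(\sigma_0)$ and of one box is
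\[
\ll(R\eta)^{-1/2}\int\big|\widehat{H_1}(\xi)\,A_{x_1}(\xi+\zeta_1;\sigma_0,\rho_1,\tau_0)\,
A_{x_2}(\xi+\zeta_2;\sigma_0,\rho_2,\tau_0)\big|\,d\xi .
\]
The shifts $\zeta_i$ collect all the linear phases, and they satisfy
$\zeta_i\ll R+N^\e/\delta\ll R$.

We have $\Omega_u\ll R$ and $1/\delta\le R\le N^{-1/5}T/R$. By (a), the integral
may therefore be restricted to $|\xi-\xi_0|\le C_1T/(2R)$. By H\"older's
inequality and Plancherel's theorem, the contribution is
\[
\ll(R\eta)^{-1/2}\Big(\int_{|u-u_0|\le2\delta}|H(u)|^2du\Big)^{1/2}
\prod_{i=1,2}\big\|A_{x_i}(\cdot\,;\sigma_0,\rho_i,\tau_0)\big\|_4,
\]
where the norms are taken over $|\xi-\xi_0|\le C_1T/R$.

We sum over $\sigma_0$ and the boxes, using H\"older's inequality again. By
\eqref{mult}, the fourth powers of the norms add up to $O(\fm(x_i))$. Each $u$
lies in $O(1/\delta)$ of the intervals $|u-u_0|\le2\delta$, and on all of them
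$u\ll\eta$. Hence (d) gives
\[
\sum_{\sigma_0}\sum_{\text{boxes}}\int_{|u-u_0|\le2\delta}|H(u)|^2du
\ll\frac1\delta\Big(\eta+\frac\nu R\Big)\sum_{\sigma_0}\#\F(\sigma_0)
\ll\frac K\delta\Big(\eta+\frac\nu R\Big).
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meanvalue}]
By Lemma \ref{close}, we must show that the pairs with $x_1\in[0,1)$ and
$|\Delta|\le G/K$ satisfy $\sum|P(x_1,x_2)|\ll N^\e g^{1/2}B^2KM$. For the pairs
with $x_1=x_2$ this follows from Lemma \ref{diag}.

Consider the pairs of type $\eta$, and put
\[
\Xi=\nu\eta^2(\eta+\nu/R)/\delta .
\]
Each fraction lies in $O(\nu\eta)$ such pairs. So Lemma \ref{fourth} and
Cauchy's inequality give
\[
\sum\big(\fm(x_1)\fm(x_2)\big)^{1/4}\ll\nu\eta\sum_{x\in\F\cap[0,1)}\fm(x)^{1/2}
\ll N^\e\nu\eta B^2M(gT\eta)^{1/2}.
\]
If $R\delta\ge N^\e$, then Lemma \ref{offdiag} and the identity $T/R=K/\nu$ yield
\[
\sum|P(x_1,x_2)|\ll N^\e g^{1/2}B^2KM\,\Xi^{1/2}.
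\]
If $R\delta<N^\e$, the same bound follows from Lemma \ref{diag}, because then
$\Xi\ge N^{-\e}(\nu\eta)^2$.

Finally, the definition of $\delta$ and the bound $\eta\le G/\nu$ give
\[
\Xi\ll\frac{G^2}{\nu}+\frac{G\nu}{R}+\Big(\frac{G^8R}{\nu^5}\Big)^{1/3}
+\Big(\frac{G^5\nu}{R^2}\Big)^{1/3}.
\]
This is $O(1)$ by \eqref{ineq1}. There are $O(\log N)$ types, so the proof is
complete.
\end{proof}

\section{The spectral exponential sum}\label{sec:spectral}

Here we deduce Theorem \ref{spectral}. The length of the spectral sum is denoted
by $T_0$, so that $T$ can keep the meaning $MN/Q$. By \eqref{LSbound} we may
assume that $X$ is large and $X^{1/4}\le T_0\le X^{9/34}$.

Let $2\le Z\le X$. Let $h$ be smooth and supported in $[Z,2Z]$, with
$h^{(i)}\ll_iZ^{-i}$ and $\int h=Z$. Put
\[
\varphi(y)=\frac{\sinh\beta}{\pi}\,y\exp(iy\cosh\beta),\qquad2\beta=\log X+\frac{i}{T_0}.
\]
We use the following estimate from \cite[\S6]{LS}; see also \cite{Iw} and
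\cite[\S3]{BFR}. It comes from the Kuznetsov formula and the mean value bound for
Rankin--Selberg $L$-functions, and it is the step of the proof of \eqref{LSbound}
just before Weil's bound is applied:
\begin{equation}\label{ILS}
\sum_{t_j>0}X^{it_j}e^{-t_j/T_0}\ll
\Big|\frac1Z\sum_{n,c}h(n)\frac{S(n,n;c)}{c}\varphi\Big(\frac{4\pi n}{c}\Big)\Big|
+X^\e\Big(\frac{T_0^2}{Z^{1/2}}+T_0\Big).
\end{equation}

Put $N=2\Re\cosh\beta\asymp X^{1/2}$, and note that $\Im\cosh\beta\asymp N/T_0$.
For small $\e>0$ choose
\[
\lambda=X^\e T_0N^{-1/2},\qquad Z=\tfrac14N^{1/4}\lambda^{7/4}.
\]
Then $2\le\lambda\le N^{1/32}$, and the last term of \eqref{ILS} is
$O(X^\e N^{7/8}\lambda^{9/8})$.

By Selberg's identity $S(n,n;c)=\sum_{f\mid(n,c)}f\,S(n^2/f^2,1;c/f)$, the
expression inside the absolute value in \eqref{ILS} equals
\[
\sum_{m,c}h_1(m)\frac{S(m^2,1;c)}{c}\varphi\Big(\frac{4\pi m}{c}\Big),\qquad
h_1(y)=\frac1Z\sum_{f\ge1}h(fy).
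\]
The function $h_1$ vanishes for $y>2Z$ and satisfies $h_1^{(i)}(y)\ll_iy^{-1-i}$.
Also
\[
\varphi\Big(\frac{4\pi m}{c}\Big)=4\sinh\beta\cdot\frac mc\,e\Big(\frac{mN}{c}\Big)
\exp\Big(-\frac{4\pi m}{c}\Im\cosh\beta\Big).
\]

Apply smooth dyadic partitions of unity, with $m\asymp M\le4Z$ and $c\asymp Q$.
Each piece has the form $T\Sigma/(MQ)$, with $\Sigma$ as in Theorem \ref{kloos}.
All derivatives of the function $V$ that occurs are $O_A\big((1+T/T_0)^{-A}\big)$.
The pieces with $T>X^\e T_0$ are therefore negligible. By Weil's bound, the
pieces with $Q>N^4$ contribute $O(1)$ in total. Theorem \ref{kloos} applies to
the remaining $O(\log^2X)$ pieces. After renaming $\e$ we get
\begin{equation}\label{smooth}
\sum_{t_j>0}X^{it_j}e^{-t_j/T_0}\ll T_0^{9/8}X^{5/32+\e}.
\end{equation}
The same proof applies when $X$ is replaced by any $X'\asymp X$.

It remains to remove the smoothing. Let $\psi$ be a smooth function that equals
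$e^y$ on $[0,1]$ and is supported in $[-1,1+T_0^{-1/2}]$. We can choose it so
that
\[
\widehat\psi(\xi)\ll_A(1+|\xi|)^{-1}\big(1+|\xi|T_0^{-1/2}\big)^{-A}.
\]
By Weyl's law and Fourier inversion,
\[
\sum_{0<t_j\le T_0}X^{it_j}=\int_{-T_0}^{T_0}\widehat\psi(\xi)
\sum_{t_j>0}\big(Xe^{2\pi\xi/T_0}\big)^{it_j}e^{-t_j/T_0}\,d\xi+O(T_0^{3/2}).
\]
Since $T_0^{3/8}\le X^{5/32}$, Theorem \ref{spectral} follows from
\eqref{smooth}. \qed

\section{Improvement in the prime geodesic theorem}\label{sec:pgt}

We now prove Theorem \ref{main}. The first step is an estimate in short
intervals. It is obtained by the argument of \cite{By,SY} and is contained in the
appendix of \cite{AR}. We include the short proof.

\begin{lem}\label{short}
Under the hypothesis of Theorem \ref{main} we have, for $0\le u\le x$,
\[
\Psi_\Gamma(x+u)-\Psi_\Gamma(x)=u+O\Big(x^{1/2+\e}\big(1+ux^{-1/2}\big)^{1/(3-2\sigma_*)}\Big).
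\]
\end{lem}

\begin{proof}
Write $\zL_{n^2-4}(s)=\sum_q\lambda_q(n^2-4)q^{-s}$ for the Zagier $L$-series. By
\cite[Proposition 2.2 and Lemma 2.3]{SY},
\begin{gather}
\Psi_\Gamma(x)=2\sum_{3\le n\le x^{1/2}+x^{-1/2}}\sqrt{n^2-4}\,\zL_{n^2-4}(1),\label{KB}\\
\sum_{n\le y}\lambda_q(n^2-4)=y\,\frac{\mu(b)}{b}+O(q^{1/2+\e})
\qquad(q=a^2b,\ b\text{ squarefree}).\label{lam}
\end{gather}
For $n\ge3$, the series $\zL_{n^2-4}(s)$ is the $L$-function of a nonprincipal
quadratic character times a finite Euler product. That product is $O(n^\e)$ in
$\Re s\ge1/2$; see \cite[\S2]{SY}. By Littlewood's classical argument (see
\cite[Lemma 1]{By}), our hypothesis gives $\zL_{n^2-4}(s)\ll(n|s|)^\e$ for
$\Re s\ge\sigma_*+\e$. Mellin inversion then shows that, for $n\ll x^{1/2}$ and
$1\le V\le x$,
\[
\zL_{n^2-4}(1)=\sum_q\frac{\lambda_q(n^2-4)}{q}e^{-q/V}+O(x^\e V^{\sigma_*-1}).
\]
Insert this in \eqref{KB}, and apply \eqref{lam} with partial summation. Since
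$\sum_{a,b}\mu(b)(ab)^{-2}e^{-a^2b/V}=1+O(V^{-1/2})$, we obtain
\[
\Psi_\Gamma(x+u)-\Psi_\Gamma(x)-u\ll x^{1/2+\e}\big(V^{1/2}+HV^{\sigma_*-1}\big),
\qquad H=1+ux^{-1/2}.
\]
Now take $V=H^{2/(3-2\sigma_*)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $E(x)=\Psi_\Gamma(x)-x$ and
\[
\alpha=\frac{7}{44-8\sigma_*},\qquad Y=x^{1/2+(3-2\sigma_*)\alpha}.
\]
Since $\sigma_*\le7/8$, we have $x/Y\le x^{39/148}$, and $39/148<9/34$. Fix a
smooth function $\omega$ supported in $(0,1)$ with integral $1$. By Lemma
\ref{short},
\[
E(x)=\int\omega(y)E(x+Yy)\,dy+O(x^{1/2+\alpha+\e}).
\]
Iwaniec's explicit formula \cite[Lemma 1]{Iw} gives, for $x\le X\le2x$,
\[
E(X)=2\Re\sum_{0<t_j\le x^{1/3}}\frac{X^{1/2+it_j}}{1/2+it_j}+O(x^{2/3+\e}).
\]
The error here is admissible because $\alpha\ge3/16$. Take $X=x+Yy$ and integrate
by parts in $y$. The terms with $t_j>x^{1+\e}/Y$ then contribute $O(1)$. By
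Theorem \ref{spectral} and partial summation, the other terms contribute
\[
\ll x^{1/2+5/32+\e}(x/Y)^{1/8}=x^{1/2+7/32-(3-2\sigma_*)\alpha/8+\e}=x^{1/2+\alpha+\e}.
\]
For $\sigma_*=7/8$ we have $\alpha=7/37$, and so $1/2+\alpha=51/74$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, \emph{On the prime geodesic theorem},
arXiv:2610.01998.

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{Bounds for a spectral
exponential sum}, J. Lond. Math. Soc. (2) \textbf{99} (2019), 249--272.

\bibitem{BFR} O. Balkanova, D. Frolenkov and M. S. Risager, \emph{Prime geodesics
and averages of the Zagier $L$-series}, arXiv:1912.05277.

\bibitem{BI} E. Bombieri and H. Iwaniec, \emph{On the order of
$\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{13}
(1986), 449--472.

\bibitem{By} V. A. Bykovskii, \emph{Density theorems and the mean value of
arithmetic functions on short intervals}, Zap. Nauchn. Sem. POMI \textbf{212}
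(1994), 56--70.

\bibitem{Cai} Y. Cai, \emph{Prime geodesic theorem}, J. Th\'eor. Nombres Bordeaux
\textbf{14} (2002), 59--72.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bilinear forms with
Kloosterman fractions}, Invent. Math. \textbf{128} (1997), 23--43.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential
operators I}, 2nd ed., Springer, 1990.

\bibitem{Iw} H. Iwaniec, \emph{Prime geodesic theorem}, J. Reine Angew. Math.
\textbf{349} (1984), 136--159.

\bibitem{Liu} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann
hypothesis}, arXiv:2610.12234.

\bibitem{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on
$\mathrm{PSL}_2(\mathbb Z)\backslash\mathbb H^2$}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{81} (1995), 207--237.

\bibitem{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory},
Lecture Notes in Math. 227, Springer, 1971.

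\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality},
J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{PR} Y. N. Petridis and M. S. Risager, \emph{Local average in hyperbolic
lattice point counting}, with an appendix by N. Laaksonen, Math. Z. \textbf{285}
(2017), 1319--1344.

\bibitem{RS} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums
with monomials}, J. Reine Angew. Math. \textbf{591} (2006), 1--20.

\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem},
J. Reine Angew. Math. \textbf{676} (2013), 105--120.

\end{thebibliography}

\end{document}
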